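# The black disk limit of Deep Inelastic Scattering from the AdS/CFT correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract**

We calculate the high energy behavior of the amplitude for a $q\bar q$ dipole of size $r$ to cross a nucleus in $\mathcal N=4$ SUSY gauge theory at large coupling $\lambda$. The nucleus is an $AdS_5$ shockwave and the dipole is an open string, as in [3, 4], but the string is not assumed to be static. The amplitude averaged over about one unit of rapidity is given by a real minimization problem, so no choice among complex saddle points is needed. Matching upper and lower bounds show that it approaches the black disk limit as $\exp[-\frac{\sqrt\lambda}{6\pi}\ln^2(\mu r^3)-\frac{\sqrt\lambda}{2\pi}br]$, where $\mu$ grows linearly with energy and $b\propto A^{1/3}$. The second term is the known static result. The first is new and dominates at high energy. For a thin shockwave the same double logarithm governs the modulus of the S-matrix at real energy. This is the strong coupling counterpart of the Levin–Tuchin law. The conjectured pomeron intercept $1.5$ and the energy independent saturation scale are both excluded.

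---

The AdS/CFT correspondence [1] reduces Wilson loops at large 't Hooft coupling to classical strings [2]. Albacete, Kovchegov and Taliotis [3, 4] applied it to the DIS of a $q\bar q$ dipole on a nucleus. Taking the string to be static inside the nucleus, they found six complex saddle points and kept two. Both gave an energy independent saturation scale $Q_s\propto A^{1/3}$. One gave the pomeron intercept $2$, as in [5]. The other gave $1.5$, which they conjectured to be correct.

Mueller, Shoshi and Xiao [6] followed the string through a thin target and estimated when scattering becomes strong, without calculating the dipole amplitude. Their saturation scale grows with energy, as it does for currents [6, 7]. Kovchegov [8] found both scales in the current correlator and left open which one governs saturation. At weak coupling the approach to the black disk limit follows the Levin–Tuchin law $\ln S\propto-\ln^2(rQ_s)$ [9]. To our knowledge, the only result for this approach in the strongly coupled model is the static one.

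In this paper we drop the static approximation. The DIS cross section is the integral of a QED wave function against $N(r,s)=1-\mathrm{Re}\,S(r,s)$, where $S$ is the Wilson loop of the dipole divided by its vacuum value. We use the shockwave [10] of [3, 4], with strength $\mu$ and width $a$. In the coordinates $\tau=\sqrt2\,(x^--a/2)$ and $v=x^+/\sqrt2$ it reads

$$ds^2=\frac{L^2}{z^2}\Big[-2\,d\tau\,dv+s^2\,\theta\Big(\frac{b}{2s}-|\tau|\Big)z^4d\tau^2+dx_\perp^2+dz^2\Big].\tag{1}$$

Here $s=\sqrt{\mu/2a}$ is the energy variable of [3, 4], and $b=\sqrt2\,as\propto A^{1/3}\Lambda$ is independent of energy. We write $\kappa=bs=\mu/\sqrt2$. The thin shockwave is the limit $b\to0$ at fixed $\kappa$.

We use light-cone gauge [11], with time $\tau$ and uniform momentum density $|P_v|=T\equiv\sqrt\lambda/2\pi$. With $X=(x_\perp,z)$, the string constraint gives the Hamiltonian $H$ outside the nucleus and $H-s^2V$ inside, where

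$$H=\int d\sigma\Big[\frac{P^2}{2T}+\frac{T\,X'^2}{2z^4}\Big]-E_0,\qquad V=\frac T2\int d\sigma\,z^4 .\tag{2}$$

The constant $E_0$ sets the energy of the ground state $|0\rangle$ to zero. The $S^5$ coordinates only add non-negative terms, and the fermions enter at one loop.

The quarks are infinitely heavy, so $\sigma$ runs over the real line, with the ends held at $x=\pm r/2$, $z=0$. The classical ground state $\bar X(\sigma)$ is Maldacena's string [2], parameterized by $|\bar X'|=\bar z^2$. Its depth is $z_*=c_0r$, where $c_0=\Gamma^2(\frac14)/(2\pi)^{3/2}$.

The crossing lasts a time $b/s$, so

$$S(r,s)=\langle0|e^{-bK}|0\rangle,\qquad K=i\,(H/s-sV).\tag{3}$$

For a thin shockwave this is $\langle0|e^{i\kappa V}|0\rangle$, as in flat space [12]. Both $H$ and $V$ are non-negative, and $K+K^\dagger=2\,\mathrm{Im}\,s\,(H/|s|^2+V)$. Hence $S$ is analytic for $\mathrm{Im}\,s>0$, with $|S|\le1$ and $S(-s^*)=S(s)^*$. The physical amplitude is its boundary value. This link between positivity and analyticity is familiar from [13]. The Poisson formula gives

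$$\bar N(r,\omega)\equiv\frac2\pi\int_0^\infty\frac{\omega\,ds}{s^2+\omega^2}\,N(r,s)=1-S(r,i\omega).\tag{4}$$

In the variable $\ln s$ the weight is $1/[\pi\cosh\ln(s/\omega)]$. Thus $\bar N$ is the physical amplitude averaged over about one unit of rapidity around $s=\omega$.

At $s=i\omega$ we have $K=H/\omega+\omega V$, and the path integral has a positive weight. At large $T$ it equals $e^{-TI}$, where $I$ is the infimum of

$$I[X]=\int d\tau\,d\sigma\Big[w-1+\frac{k(\tau)}2z^4\Big],\qquad w=\frac12\Big(\dot X^2+\frac{X'^2}{z^4}+1\Big).\tag{5}$$

Here $k=\omega^2$ for $|\tau|<\tau_1\equiv b/2\omega$, and $k=0$ otherwise. The infimum runs over Lipschitz configurations with $z>0$ that equal $\bar X$ outside a compact part of the worldsheet. We write $I_0[X]$ for (5) with $k=0$. At imaginary energy we set $\kappa=b\omega$, and in all cases $Y=\ln(\kappa r^3)$.

As in [3, 4], the string is a probe and $\ln S$ is evaluated to leading order in $T$ at fixed $Y$ and $br$. Within this approximation our results are the following.

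**Result 1.** *For every $\delta>0$ there is a constant $C$ such that, whenever $Y\ge1$ and $2\tau_1\le r$,*

$$\Big|\,I-\frac{Y^2}3-br\,\Big|\le\delta\,br+C\,Y .\tag{6}$$

The condition $2\tau_1\le r$ says that the contracted nucleus is thinner than the dipole, which always holds at high energy. With $\mu$ evaluated at $s=\omega$, (6) gives

$$-\ln(1-\bar N)\simeq\frac{\sqrt\lambda}{6\pi}\ln^2(\mu r^3)+\frac{\sqrt\lambda}{2\pi}\,br .\tag{7}$$

An average can be small through cancellations, so we also bound $|S|$ itself.

**Result 2.** *For a thin shockwave at real energy and large $Y$,*

$$\ln|S|\le-T\Big(\frac{Y^2}3-CY\ln Y\Big).\tag{8}$$

*This is attained in the mean on every unit interval of rapidity:*

$$\int_Y^{Y+1}dY'\,\Big|\ln|S(Y')|+\frac T3Y'^2\Big|\le C\,T\,Y\ln Y.\tag{9}$$

We begin the derivation with the static problem. Consider any curve joining the quarks, with greatest depth $Z$, and any constant $k\ge0$. The Cauchy–Schwarz inequality gives

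$$\sqrt{z^{-4}+k}\;|dX|\ge\sqrt{Z^{-4}+k}\;|dx|+\sqrt{z^{-4}-Z^{-4}}\;|dz| .$$

Integrate with a cutoff at $z=\epsilon\to0$ and subtract $2/\epsilon$. The left hand side is then at least

$$\mathcal E(k)=\min_{Z>0}\Big[r\sqrt{Z^{-4}+k}-\frac2{c_0Z}\Big],\tag{10}$$

with equality for the static solution. The minimum is at the unique positive root of

$$c_0r=Z\sqrt{1+kZ^4}.\tag{11}$$

In particular $\mathcal E(0)=-1/(c_0^2r)$, and the range of $\sigma$ between the cutoffs has length $2/\epsilon+\mathcal E(0)$.

We now set $r=1$. Using $\sqrt{Z^{-4}+k}\ge\max(Z^{-2},\sqrt k)$ and $2/c_0<3$, we get
$$\mathcal E(k)-\mathcal E(0)\ge\max\big(0,\ \sqrt k-3k^{1/4}\big).$$
The hypothesis of Result 1 reads $b\le\omega$. We may take $Y$ large, because otherwise both $b$ and $I$ are bounded. Constants $C$ depend at most on $\delta$.

The lower bound in (6) comes from a Hamilton–Jacobi inequality of the kind used in optimal transport [14]. Let $\varphi(\tau,z)$ be a function for which

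$$D\equiv1+kz^4-2\,\partial_\tau\varphi-(\partial_z\varphi)^2\ge0,$$

and put $g=\sqrt D/z^2$. Then

$$w+\frac k2z^4=\frac{d\varphi}{d\tau}+\frac{(\dot z-\partial_z\varphi)^2+\dot x_\perp^2}2+\frac12\Big(\frac{X'^2}{z^4}+D\Big)\ge\frac{d\varphi}{d\tau}+g\,|X'| .$$

If $\int d\sigma\,\varphi\to0$ as $|\tau|\to\infty$, it follows that

$$I[X]\ge\int d\tau\,\Delta(\tau),\qquad\Delta=\int d\sigma\,\big(g|X'|-1\big).\tag{12}$$

At each time, $\Delta$ depends only on the shape of the string.

Take $\delta\le\frac12$, $\nu=\delta\kappa$ and $\hat z=(z-1/\nu)_+$. For $\tau\ge\tau_1$ choose

$$\varphi=\frac{\hat z^2q^2}{4\tau},\qquad q=\frac{\hat z}{\hat z+\zeta},\qquad\zeta=\frac1u+\frac1{1+u},\qquad u=\sqrt{\nu\tau}.\tag{13}$$

Extend $\varphi$ to an odd function of $\tau$ that is linear in $\tau$ for $|\tau|<\tau_1$. The condition at infinity holds because $|\varphi|\le z^2/4|\tau|$ and $\int\bar z^2d\sigma$ is finite.

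We have $-\tau\dot\zeta/\zeta=\frac12-\eta$, with $\eta=1/[2\zeta(1+u)^2]$. For $\tau>\tau_1$,

$$-2\,\partial_\tau\varphi=\frac{\hat z^2q^2}{2\tau^2}\big[q+2\eta(1-q)\big],\qquad\partial_z\varphi=\frac{\hat z\,q^2(2-q)}{2\tau},$$

and therefore

$$D=1+\frac{\hat z^2q^2}{4\tau^2}\Big[q^2+4\eta(1-q)+q(1-q)^2(2-q)\Big]\ge1.\tag{14}$$

By (10), $\Delta\ge0$ at all times outside the nucleus.

At $\tau=\tau_1$, the inequalities $q\le z/\zeta$, $q(2-q)\le1$ and $\tau\zeta^2\ge1/\nu$ give $\varphi\le\nu z^4/4$ and $(\partial_z\varphi)^2\le\nu z^4/4\tau_1$. Inside the nucleus we thus have $D\ge1+(1-\frac32\delta)\omega^2z^4$. By the bound on $\mathcal E(k)$, the nucleus contributes at least

$$\big(1-\tfrac32\delta\big)b-3b/\sqrt\omega\ \ge\ \big(1-\tfrac32\delta\big)b-3\sqrt b\tag{15}$$

to (12).

The double logarithm comes from the times $\max(\tau_1,1/\nu)\le\tau\le1$. With $\xi=\max(\zeta,\tau)$, we claim that at these times

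$$\tau\Delta\ge\ln(1/\xi)-C.\tag{16}$$

This is trivial if $\xi\ge\frac14$, so let $\xi<\frac14$. In this range of times $1/\nu\le\zeta\le2/u$ and $\eta\ge\zeta/18$. We need two consequences of (14):

$$g\ge\frac{1-5\zeta/z}{2\tau z}\quad(z\ge\zeta),\qquad\quad g\ge\frac1{48\,\tau\sqrt Z}\quad(z\le Z,\ \ \zeta\le Z\le1).\tag{17}$$

The first follows from $g\ge\hat zq^2/2\tau z^2$ and $z-\zeta\le\hat z\le z$. For the second, if $z\le2/\nu$ we use $g\ge z^{-2}\ge\nu^2/4$. Otherwise $\hat z\ge z/2$, so

$$g\ge\frac{\sqrt{q^2+4\eta(1-q)}}{8\tau(\hat z+\zeta)}.$$

This is at least $\sqrt{2\eta}/16\tau\zeta$ when $\hat z\le\zeta$, and at least $1/32\tau z$ when $\hat z\ge\zeta$.

Now let $z_m$ be the greatest depth of the string at time $\tau$, and put $Z=\min(z_m,\frac14)$ and $Z_1=\max(Z,\xi)$. The string passes at least twice through every depth smaller than $Z$. Its Euclidean length is at least $1$, so if $z_m<\frac14$ a further length of at least $\frac12$ remains. Hence

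$$\Delta\ge2\int_0^Z(g-z^{-2})\,dz-\frac2Z+\frac12\,\theta\big(\tfrac14-z_m\big)\min_{z\le Z}g .$$

The integrand is non-negative. Restricting it to $z\ge\xi$ and using (17) and $\xi\ge\tau$, the first term is at least $[\ln(Z_1/\xi)-7]/\tau$. This proves (16) when $z_m\ge\frac14$. When $z_m<\frac14$, the last term is at least $1/4Z^2+1/(192\,\tau\sqrt{Z_1})$. Since $1/4Z^2-2/Z\ge-4$ and $1/(192\sqrt{Z_1})\ge\ln(1/Z_1)-C$, (16) follows again.

We have $\ln(1/\xi)\ge\min(\frac12\ln\nu\tau,\,-\ln\tau)-\ln2$. As a function of $\ln\tau$, this minimum is a triangle of base $\ln\nu$ and height $\frac13\ln\nu$. We remove its part with $\tau<\tau_1$ and add the two signs of $\tau$:

$$\int_{|\tau|>\tau_1}\Delta\,d\tau\ge\frac13\ln^2\nu-\frac12\ln_+^2(\nu\tau_1)-C\ln\nu .\tag{18}$$

Here $\ln\nu=Y+\ln\delta$ and $\nu\tau_1\le b^2$. Adding (15) and redefining $\delta$ gives the lower bound in (6).

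For $\tau_1=0$ the function $\varphi$ jumps by $\nu\hat z^4/2$ at $\tau=0$. The same argument then gives, for every large $\nu$ and with an absolute constant $C$,

$$I_0[X]+\frac\nu2\int d\sigma\,\hat z^4\Big|_{\tau=0}\ge\frac13\ln^2\nu-C\ln\nu .\tag{19}$$

For the upper bound we construct a trial configuration. Let $X_1(\sigma)$ coincide with $\bar X$ where $\bar z\le\delta/2$, and join these two legs by a uniformly parameterized horizontal segment. This curve has Euclidean length at most $1+\delta$. On one half of it, let $l$ be the arclength from the midpoint and $\Sigma_1(l)$ the value of $\sigma$. On the leg, $d\Sigma_1/dl=z^{-2}$ and $dl=(1+O(z^4))|dz|$.

We keep this curve fixed and move the parameter along it, symmetrically on the two halves:

$$\sigma=\Sigma(\tau,l)=\min\{\Sigma_1,\ F+tG\},\qquad t=(|\tau|-\tau_1)_+,$$

$$F=\int_0^l\Big(\frac1{\omega z^4}+\frac1{\kappa z^5}\Big)dl,\qquad G=\int_0^l\frac{2\,dl}{z^3}=z^{-2}+O(1).\tag{20}$$

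Near the boundary $F>\Sigma_1$, so the configuration equals $\bar X$ there. Since $\Sigma_1\le CzG$, we also have $\Sigma=\Sigma_1$ once $t\ge Cz$. The configuration therefore equals $X_1$ after a bounded time. We then interpolate linearly to $\bar X$ in unit time, which costs $O(1)$.

With $\rho=\partial_l\Sigma$, the action per unit $\tau$ and $l$ is

$$\frac12\Big[\frac{\dot\Sigma^2+z^{-4}}\rho-\rho+k\rho z^4\Big].\tag{21}$$

There are three regions to estimate. In the last two we drop the negative term $-\rho$.

(i) Where $\Sigma=\Sigma_1$, the terms without $k$ vanish on the legs and contribute $O(1)$. The depth $z$ does not increase with $l$, so $F\le C\Sigma_1(1/\omega z^2+1/\kappa z^3)$. Inside the nucleus this region thus has $z\le C\max(\omega^{-1/2},\kappa^{-1/3})$. The $k$ term contributes at most $C\kappa\int z^2dl\le C(\sqrt b+1)$.

(ii) In the rest of the nucleus $\rho=F'$. Here $F<\Sigma_1$, which forces $z\ge\kappa^{-1/3}/C$. The action per unit length is at most

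$$\tau_1\Big(\frac1{F'z^4}+\omega^2F'z^4\Big)\le b+\frac1{2z}.$$

Over the whole curve this gives at most $(1+\delta)b+CY$.

(iii) In the remaining region $\rho=F'+tG'$ and $|\dot\Sigma|=G$. We count both halves and both signs of $\tau$, and use $F'\ge1/\kappa z^5$. The contribution is at most

$$4\int dl\int_0^{Cz}\frac{(G^2+z^{-4})\,dt}{2(F'+tG')}\le\int dl\,\Big(\frac2z+C\Big)\ln(1+C\kappa z^3)\le\frac{Y^2}3+CY .$$

The sum of the three proves Result 1. The thin shockwave is included by taking $\omega\to\infty$ at fixed $\kappa$.

In most of region (iii) the trial surface is $z\simeq\sqrt{|\tau|/\sigma}$. This is the null cusp solution [15] in light-cone gauge [16], which also produces the Sudakov logarithms of gluon amplitudes [17]. The coefficient in (7) is accordingly $f/6$, where $f=\sqrt\lambda/\pi$ is the cusp anomalous dimension.

We turn to Result 2. Write the two ground states in $\langle0|e^{i\kappa V}|0\rangle$ as Euclidean path integrals over $\tau<0$ and $\tau>0$. The weight is then $\exp(-TI_0[X]+i\kappa V)$, with $V$ evaluated at $\tau=0$. In the manner of exterior complex scaling [18], we deform the contour of each variable $z(\tau,\sigma)$ to

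$$\tilde z=z+i\alpha(z-z_c)_+,\qquad z_c=\frac1\nu+|\tau|,\qquad\alpha=\frac1Y,\qquad\nu=\alpha\kappa .\tag{22}$$

For $z\le z_c$ nothing changes. For $z>z_c$ we have $\tilde z=z(1+i\beta)$ with $0\le\beta\le\alpha$, and

$$\mathrm{Re}\,\dot{\tilde z}^2\ge(1-2\alpha^2)\dot z^2-2\alpha^2,\qquad\mathrm{Re}\,\frac{(1+i\alpha)^2}{(1+i\beta)^4}\ge1-3\alpha^2,\qquad\mathrm{Re}\,\frac1{(1+i\beta)^4}\ge1-10\alpha^2 .$$

Thus $\mathrm{Re}\,\tilde w\ge(1-\gamma)w$ there, with $\gamma=10\alpha^2$. At $\tau=0$ we have $\mathrm{Im}\,\tilde z^4=4z^4\beta(1-\beta^2)\ge3\alpha\hat z^4$.

The integrand is holomorphic in the sector swept out, and by these estimates it stays damped on all intermediate contours. The deformation therefore preserves the integral. Its Jacobian is independent of $T$ and does not affect the leading order.

It follows that

$$\mathrm{Re}\,I_0[\tilde X]\ge(1-\gamma)I_0[X]+\gamma\int d\tau\int d\sigma\,\big[\theta(z_c-z)\,w-1\big].$$

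We bound the inner integral using $w\ge|X'|/z^2$. If the string stays within $z\le z_c$, it is non-negative by (10). Otherwise the two legs make it at least $1/c_0^2-2/z_c$. The last term is thus at least $-C\gamma\ln\nu$.

Together with (19), the real part of the full action on the deformed contour, divided by $T$, is at least

$$(1-\gamma)\Big(\frac13\ln^2\nu-C\ln\nu\Big)-C\gamma\ln\nu=\frac{Y^2}3-O(Y\ln Y).$$

Bounding the integral by the integral of its modulus gives (8).

For (9), note that $\ln|S|$ is subharmonic and non-positive in the upper half $\kappa$ plane. With Result 1 this gives

$$\int\frac{dY'}{\pi\cosh(Y'-Y)}\,\big(-\ln|S(Y')|\big)\le TI\le T\Big(\frac{Y^2}3+CY\Big).\tag{23}$$

The integrand is non-negative, so we may restrict it to $|Y'-Y|<Y/2$. On this range the weighted integral of $Y'^2$ is $Y^2+O(1)$. Hence the function $-T^{-1}\ln|S(Y')|-Y'^2/3$ has weighted integral at most $CY$. By (8) it is also bounded below by $-CY\ln Y$. Its modulus therefore has weighted integral $O(Y\ln Y)$, which proves (9).

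The same formulation settles the two predictions of [3, 4]. We restore $r$ and define

$$\chi=\kappa\langle V\rangle=\kappa T\,\mathcal E'(0)=\frac{c_0^2\sqrt\lambda}{4\pi}\,\kappa r^3 .$$

Apply Taylor's formula to $\langle e^{-t(K-\langle K\rangle)}\rangle$ on $0\le t\le b$. Since $H|0\rangle=0$ and $\|e^{-tK}\|\le1$, this gives $|S-e^{i\chi}|\le\frac12\kappa^2\,\mathrm{Var}\,V$ at real energy, for any thickness.

The variance is controlled by two sum rules over the excited states. They follow from the double commutator $[V,[H,V]]$ and from second order perturbation theory. At leading order in $T$,

$$\sum_nE_n|V_{n0}|^2=2T\!\int\bar z^6d\sigma=\frac{2\pi}3c_0Tz_*^5,\qquad\sum_n\frac{|V_{n0}|^2}{E_n}=-\frac T2\mathcal E''(0)=\frac38Trz_*^6 .$$

By Cauchy–Schwarz, $\mathrm{Var}\,V\le\frac{\sqrt\pi}2Tz_*^6$. Therefore

$$\big|N-(1-\cos\chi)\big|\le\frac{\sqrt\pi\,c_0^2}T\,\chi^2,\qquad\quad Q_s^3=\frac{c_0^2\sqrt\lambda}{4\pi}\,bs,\tag{24}$$

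where $Q_s$ is defined by $\chi=1$ at $r=1/Q_s$.

For small dipoles $N\propto r^6s^2$. This is double pomeron exchange with intercept $2$, and it excludes the behavior $N\propto r^2s^{1/2}$ behind the value $1.5$. The saturation scale grows as $Q_s\propto(\sqrt\lambda\,A^{1/3}\Lambda s)^{1/3}$, with the power of energy estimated in [6]. Near $\chi=\pi$ the amplitude reaches $N\simeq2$, so the oscillations for which [4] rejected its second solution are physical. Consistently, (11) at $k=\omega^2$ is the static equation of [3, 4] at $s=i\omega$, and its only positive root is the one that reduces to Maldacena's string.

We conclude that the dipole approaches the black disk limit at strong coupling through a double logarithm with coefficient $\sqrt\lambda/6\pi$. The energy independent exponent of [3, 4] survives as the second term of (7), and it dominates only while $br\gg Y^2$. For any fixed nucleus and dipole the first term takes over at high energy. Of the two kinds of scale discussed in [8], it is the growing one that governs saturation of the dipole. At finite thickness we have established the law for the averaged amplitude (4), and the bound (8) on $|S|$ only for the thin shockwave. The single logarithmic term and the corrections in $1/\sqrt\lambda$ remain to be calculated.
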